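\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral inequalities for rough higher order operators]{Spectral inequalities from measurable sets for higher order operators with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove spectral inequalities from measurable sets for elliptic operators of any order $2m$, with no analyticity assumption. The principal part is the $m$-th power of a second order operator, whose coefficients may be Lipschitz, and the lower order coefficients are bounded and measurable. We obtain the optimal growth $e^{K\lambda^{1/2m}}$ from thick subsets of $\rr^d$ and from subsets of positive measure of closed manifolds. We also treat the clamped plate, and anisotropic Shubin operators with measurable potentials. The main step shows that functions satisfying $\|P^ju\|\leq C^{j+1}(2mj)!$ propagate smallness from measurable sets with a H\"older rate, as real analytic functions do. As an application, thickness is shown to be necessary and sufficient for the null-controllability of the corresponding parabolic equations with bounded coefficients on $\rr^d$.
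\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove analyticity from the theory of spectral inequalities on measurable sets for higher order operators. The model operator is
\[
P=(-\Delta)^m+V(x),\qquad x\in\rr^d,
\]
where $m\geq1$ is an integer and $V$ is only measurable. When $P$ is self-adjoint and bounded from below, we write $\cE_\lambda$ for the range of its spectral projection on $(-\infty,\lambda]$. We look for estimates
\begin{equation}\label{SI}
\forall\lambda\geq1,\ \forall f\in\cE_\lambda,\qquad \|f\|_{L^2}\leq Ke^{K\lambda^a}\|f\|_{L^2(\omega)},
\end{equation}
in which the measurable set $\omega$ may have empty interior. On $\rr^d$, the relevant geometric conditions are the following.

\begin{definition}\label{def_thick}
Let $0\leq\delta\leq1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A measurable set $\omega\subset\rr^d$ is \emph{$\delta$-weakly thick} if, for some $\gamma_0,R_0>0$,
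\[
\forall x\in\rr^d,\qquad |\omega\cap B(x,R_0\langle x\rangle^\delta)|\geq\gamma_0|B(x,R_0\langle x\rangle^\delta)|.
\]
It is \emph{thick} if this holds with $\delta=0$.
\end{definition}

Our starting point is the following result on the anisotropic Shubin operators, whose constants were later made explicit by Alphonse and Seelmann \cite{AS}.

\begin{theorem}[Martin {\cite[Theorem 2.1]{Martin}}]\label{thm_martin}
Let $P=(-\Delta)^m+|x|^{2k}$, with $k,m$ positive integers. Then \eqref{SI} holds with $a=\frac12(\frac\delta k+\frac1m)$ for every $\delta$-weakly thick set. For every set of positive measure it holds with $a=\frac12(\frac1k+\frac1m)$, up to a factor $\log\lambda$ in the exponential.
\end{theorem}

The proof uses in an essential way that the functions of $\cE_\lambda$ are real analytic. For second order operators, this restriction has been lifted:
\begin{itemize}
\item Logunov and Malinnikova \cite{LM} proved propagation of smallness from measurable sets for solutions of second order equations with Lipschitz coefficients, and for their gradients. From this, Burq and Moyano \cite{BM1,BM2} deduced \eqref{SI} with $a=\frac12$ for Lipschitz metrics, on compact manifolds and on $\rr^d$.
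\item Le Balc'h and Martin \cite{LBM} and Zhu \cite{Zhu} allowed bounded potentials. Non-analytic potentials with power growth are considered in \cite{DSV,ZZ} for unions of balls, and in \cite{Zhu} for measurable sets.
\item Wang and Zhang \cite{WZ} recently obtained observability from measurable sets for heat equations with bounded time-dependent potentials.
\end{itemize}

When $m\geq2$, the known results require either analytic coefficients or an open set $\omega$. Constant coefficients are treated in \cite{Kov,GST}, and analytic coefficients in analytic domains in \cite{AE,EMZ}. For smooth coefficients, Le Rousseau and Robbiano \cite[Theorem 1.3]{LRR} proved \eqref{SI} with $a=\frac14$ for the clamped bi-Laplacian on a compact connected manifold with boundary and every non-empty open set $\omega$. They point out that sets of positive measure are an advantage of the analytic setting. Other boundary conditions, still with $\omega$ open, are studied in \cite{ZR}. To our knowledge, \eqref{SI} was not known for general thick sets even for $\Delta^2+V$ with a smooth bounded potential.

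There is a structural reason for this. The second order proofs add a variable $y$ and apply \cite{LM} to $-\partial_y^2+P$. They rest on doubling estimates at all scales, which are a quantitative form of strong unique continuation. For $m\geq2$, the operator $(-\partial_y^2)^m+P$ has simple non-conjugate complex characteristics, and Alinhac \cite{Ali} showed that strong unique continuation can fail for such operators. We replace the additional variable by a weighted shift acting on the sequence $(P^jf)_j$, and we only need a finite order of vanishing at most points, rather than at all of them.

The main motivation for \eqref{SI} comes from control theory. By the method of Lebeau and Robbiano \cite{LR}, it implies that $\partial_t+P^s$ is null-controllable from $\omega$ when $s>a$. For the heat equation on $\rr^d$, the sets giving null-controllability are exactly the thick sets \cite{EV,WWZZ}. We extend this characterization to equations of every order with rough coefficients, self-adjoint or not.

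The results are stated in Section~\ref{sec_results}. Section~\ref{sec_geom} contains a geometric lemma on sublevel sets. It is used twice in Section~\ref{sec_proof}, where the spectral inequalities are proved. Section~\ref{sec_control} deals with null-controllability. The elliptic estimates that we need are proved in the Appendix.

\section{Statements of the main results}\label{sec_results}

\subsection{Spectral inequalities for higher order operators}
Fix integers $m\geq1$ and $0\leq\kappa\leq\frac{3m}2$, and set $\nu=\max(1,\kappa-1)$. On an open set $U\subset\rr^d$, consider
\begin{equation}\label{P}
P=L^m+\sum_{|\alpha|\leq\kappa}a_\alpha(x)\partial^\alpha,\qquad L=-\dv(g(x)\nabla)+b(x)\cdot\nabla,
\end{equation}
where $g$ is a real symmetric matrix and the $a_\alpha$ are complex valued and measurable. We assume that, for some $\Lambda\geq1$,
\begin{equation}\label{hypL}
g\geq\Lambda^{-1}I,\qquad |\partial^\alpha g|\leq\Lambda\ \ (|\alpha|\leq\nu),\qquad|\partial^\alpha b|\leq\Lambda\ \ (|\alpha|\leq\nu-1).
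\end{equation}
Given $\tau>0$, we write $P\in\cP_\tau(U)$ if moreover
\begin{equation}\label{hypa}
|a_\alpha|\leq\Lambda\,\tau^{\frac{3m}2-|\alpha|}.
\end{equation}
The operator acts on the space $X(U)$ of functions $u$ such that $L^iu\in H^2_{\rm loc}(U)$ for $0\leq i<m$. By elliptic regularity, $X(U)\subset H^\kappa_{\rm loc}(U)$.

When $\kappa\leq2$, and in particular for $P=L^m+V$, the matrix $g$ is only Lipschitz. The order $\frac{3m}2$ is the one in Protter's unique continuation theorem \cite{Protter}. For $m=2$ it allows all lower order terms.

We say that $P$ has \emph{bounded coefficients on $\rr^d$} if $P\in\cP_1(\rr^d)$ for some $\Lambda$, and $b=0$. Then $L$ is self-adjoint with domain $H^2(\rr^d)$, and we set $D(P)=D(L^m)$. The lower order terms have relative bound zero, by Lemma~\ref{lem_ell}(a). Hence $-P$ generates a holomorphic semigroup, and $P$ is self-adjoint and bounded from below as soon as it is symmetric.

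\begin{theorem}\label{thm_thick}
Let $P$ be self-adjoint with bounded coefficients on $\rr^d$, and let $\omega\subset\rr^d$ be measurable. Then $\omega$ is thick if and only if there exists $K>0$ such that
\[
\forall\lambda\geq1,\ \forall f\in\cE_\lambda,\qquad\|f\|_{L^2(\rr^d)}\leq Ke^{K\lambda^{\frac1{2m}}}\|f\|_{L^2(\omega)}.
\]
\end{theorem}

The exponent $\frac1{2m}$ is optimal already for $(-\Delta)^m$, see \cite{Kov}. Lipschitz continuity of $g$ cannot be replaced by H\"older continuity when $d\geq3$, since $L$ may then have a compactly supported eigenfunction \cite{Fil}.

Next, let $\Omega$ be a connected smooth manifold with a positive continuous density. It may be a domain of $\rr^d$, or the interior of a manifold with boundary. Let $P$ be a self-adjoint operator on $L^2(\Omega)$, bounded from below. We say that $P$ is \emph{locally of the form \eqref{P}} if every point has a chart $U$ in which the functions of $D(P)$ belong to $X(U)$ and $P$ acts as an element of $\cP_1(U)$, for some $\Lambda$.

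\begin{theorem}\label{thm_manifold}
Let $P$ be locally of the form \eqref{P}, and let $a\geq\frac1{2m}$. If \eqref{SI} holds for one relatively compact subset of $\Omega$, then it holds, with the same $a$, for every measurable set $\omega$ of positive measure. In particular, for every such $\omega$:
\begin{itemize}
\item[(i)] if $\Omega$ is a closed manifold, \eqref{SI} holds with $a=\frac1{2m}$;
\item[(ii)] if $P$ is the clamped bi-Laplacian on a smooth compact connected Riemannian manifold with boundary, \eqref{SI} holds with $a=\frac14$.
\end{itemize}
\end{theorem}

We now return to Shubin operators. Let $k>0$ be a real number and let $V$ be a measurable function such that, for some $c>0$,
\begin{equation}\label{hypV}
c|x|^{2k}\leq V(x)\leq c^{-1}\langle x\rangle^{2k}.
\end{equation}
The operator $(-\Delta)^m+V$ is defined by its quadratic form.

\begin{theorem}\label{thm_shubin}
Let $P=(-\Delta)^m+V$, with $V$ as in \eqref{hypV}.
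\begin{itemize}
\item[(i)] If $\omega$ is $\delta$-weakly thick, then \eqref{SI} holds with $a=\frac23(\frac\delta k+\frac1m)$.
\item[(ii)] If $|\omega|>0$, there exists $K>0$ such that
\[
\forall\lambda\geq3,\ \forall f\in\cE_\lambda,\qquad\|f\|_{L^2(\rr^d)}\leq Ke^{K\lambda^{\frac23(\frac1k+\frac1m)}(\log\lambda)^K}\|f\|_{L^2(\omega)}.
\]
\item[(iii)] If $\omega$ is thick and $|V(x)-V(y)|\leq C\langle x\rangle^{3k/2}$ for $|x-y|\leq1$, then \eqref{SI} holds with $a=\frac1{2m}$.
\end{itemize}
\end{theorem}

The exponents in (i) and (ii) are those of Theorem~\ref{thm_martin} multiplied by $\frac43$, so Theorem~\ref{thm_martin} remains stronger for the polynomial potentials that it covers. The factor $\frac43$ is the usual one in unique continuation with potentials that are merely bounded \cite{Mesh}. We do not claim that it is optimal here. Assertion (iii) has no loss. Up to an additive constant, it applies to $V=|x|^{2k}+W$ with $0<k\leq2$ and $W$ real, measurable and $O(\langle x\rangle^{3k/2})$.

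All these statements follow from one local estimate, which is the main result of the paper. It does not require $P$ to be symmetric.

\begin{theorem}\label{thm_local}
Let $U\subset\rr^d$ be open and connected, $\cK\subset U$ compact, $\Lambda\geq1$ and $0<\rho\leq1$. There exists $C=C(U,\cK,\Lambda,\rho,m)$ with the following property. Let $\tau\geq1$ and $P\in\cP_\tau(U)$. Let $u$ be such that $P^ju\in X(U)$ and
\begin{equation}\label{anvec}
\|P^ju\|_{L^2(U)}\leq M\rho^{-2mj}(2mj)!
\end{equation}
for all $j\geq0$. Then, for $0<\gamma\leq e^{-2}$ and every measurable set $\omega\subset\cK$ with $|\omega|\geq\gamma$,
\[
\|u\|_{L^2(\cK)}\leq e^{\tau}\,\|u\|_{L^2(\omega)}^{\theta}\,M^{1-\theta},\qquad\theta=|\log\gamma|^{-C}.
\]
\end{theorem}

Functions satisfying \eqref{anvec} are called \emph{analytic vectors} of $P$. When the coefficients are analytic, they are real analytic functions by the theorem of Kotake and Narasimhan \cite{KN}, and their propagation of smallness is classical \cite{Ves,AE}. In Theorem~\ref{thm_local} they have in general only finitely many derivatives. In the analytic case $\theta$ is of order $|\log\gamma|^{-1}$, and we only obtain a power of this quantity.

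\subsection{Applications to the null-controllability}

\begin{definition}
Let $-\mathcal A$ generate a strongly continuous semigroup on $L^2$. We say that $\partial_t+\mathcal A$ is \emph{null-controllable from $\omega$ in time $T$} if, for each $f_0\in L^2$, some $v\in L^2((0,T)\times\omega)$ makes the mild solution of
\[
\partial_tf+\mathcal Af=\mathbf 1_\omega v,\qquad f(0)=f_0,
\]
vanish at time $T$.
\end{definition}

\begin{theorem}\label{thm_control}
Let $P$ have bounded coefficients on $\rr^d$, and let $\omega\subset\rr^d$ be measurable. The following are equivalent:
\begin{itemize}
\item[(i)] $\omega$ is thick;
\item[(ii)] $\partial_t+P^*$ is null-controllable from $\omega$ in some time $T>0$;
\item[(iii)] $\partial_t+P^*$ is null-controllable from $\omega$ in every time $T>0$.
\end{itemize}
In this case there exists $C>0$ such that, for $0<T\leq1$ and $f\in L^2(\rr^d)$,
\begin{equation}\label{obs}
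\|e^{-TP}f\|^2_{L^2(\rr^d)}\leq\exp\big(CT^{-\frac1{2m-1}}\big)\int_0^T\|e^{-tP}f\|^2_{L^2(\omega)}\,dt.
\end{equation}
\end{theorem}

For instance, for every complex $V\in L^\infty(\rr^d)$, the equation associated with $\partial_t+(-\Delta)^m+V$ is null-controllable exactly from the thick sets. The spectral inequalities also give results for fractional powers.

\begin{theorem}\label{thm_frac}
Let $P\geq0$ be self-adjoint. In each of the following cases, $\partial_t+P^s$ is null-controllable from $\omega$ in every time $T>0$:
\begin{itemize}
\item[(i)] $s>\frac1{2m}$, and either $P$ is as in Theorem~\ref{thm_thick} and $\omega$ is thick, or $P$ is as in Theorem~\ref{thm_manifold}(i) or (ii) and $\omega$ has positive measure;
\item[(ii)] $P$ is as in Theorem~\ref{thm_shubin}, $\omega$ is $\delta$-weakly thick and $s>\frac23(\frac\delta k+\frac1m)$;
\item[(iii)] $P$ is as in Theorem~\ref{thm_shubin}, $|\omega|>0$ and $s>\frac23(\frac1k+\frac1m)$.
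\end{itemize}
\end{theorem}

Thus, when $\frac1k+\frac1m<\frac32$, Martin's null-controllability result for $\partial_t+(-\Delta)^m+|x|^{2k}$ from arbitrary sets of positive measure holds for every measurable potential satisfying \eqref{hypV}.

\section{Doubling properties and sublevel sets}\label{sec_geom}

No differential equation appears in this section. Cubes are closed and have sides parallel to the axes. We write $Q(x,r)$ for the cube with centre $x$ and side $r$, $\ell(q)$ for the side of a cube $q$, and $Kq$ for the concentric cube of side $K\ell(q)$.

Let $Q_0$ be a cube. Let $\cM$ be a finite non-negative function on the subcubes of $Q_0$, non-decreasing for the inclusion. Let $f\geq0$ be continuous on $Q_0$, with $\sup_qf\leq\cM(q)$ for all $q$.

\begin{definition}
A cube $q$ is \emph{$(K,N)$-good} if $Kq\subset Q_0$ and $0<\cM(Kq)\leq e^N\cM(q)$.
\end{definition}

\begin{proposition}\label{prop_geom}
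Let $K_0\geq4$ be an integer and $C_0\geq\log_2K_0$. Assume that the following hold for all $N\geq1$ and $h\geq2$.
\begin{itemize}
\item[(H1)] If $q$ is $(K_0,N)$-good, then $\sup_{2q}f\geq e^{-C_0N}\cM(K_0q)$.
\item[(H2)] If $q$ is $(h^{C_0},N)$-good, there is a measurable set $Z\subset q$ with $|Z|\leq\frac12e^{-h}|q|$ such that
\[
\cM(q')\geq r^{h^{2C_0}N}\cM(q)
\]
for every cube $q'$ that meets $q\setminus Z$ and has side $r\ell(q)$ with $0<r\leq\frac12$.
\item[(H3)] If $q$ is $(K_0,1)$-good, then $\inf_qf\geq C_0^{-1}\cM(q)$.
\end{itemize}
Then there exists $C_1=C_1(d,K_0,C_0)\geq C_0$ such that, for all $N\geq1$, $h\geq2$ and every $(h^{C_1},N)$-good cube $q$,
\begin{equation}\label{sublevel}
\big|\{x\in q:\ f(x)<e^{-h^{C_1}N}\cM(q)\}\big|<e^{-h}|q|.
\end{equation}
\end{proposition}

The induction on the doubling index $N$ goes back to Logunov and Malinnikova \cite{LM}. Lowering a frequency on a cube where the observation set keeps a positive density is also the strategy of \cite{WZ}. Here the index need not be monotone with respect to the scale, and (H2) allows exceptional points. We use instead a mean porosity argument, in the spirit of \cite{KR}.

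\begin{proof}
The constants $C$ depend only on $d$, $K_0$ and $C_0$. Since $h\geq2$, constant factors can be absorbed in powers of $h$.

\emph{Step 1. If $q$ is $(K_0,N)$-good, $K\geq K_0$ and $1\leq N'\leq N$, then $3q$ contains a $(K,N')$-good cube of side at least $(KN/N')^{-C}\ell(q)$.}

Let $y\in2q$ be a point where the supremum in (H1) is attained. The cubes $Q(y,K^{-i}\ell(q))$, $i\geq0$, lie in $3q$, and the values of $\cM$ on them lie between $e^{-C_0N}\cM(K_0q)$ and $\cM(K_0q)$. Hence one of them, say $q'$, with $1\leq i\leq\lceil2C_0\rceil$, is $(K,N/2)$-good. It satisfies $3q'\subset3q$. Apply this construction $\max(1,\lceil\log_2(N/N')\rceil)$ times, with $K_0$ in place of $K$ except the last time. This proves the claim.

\emph{Step 2. Let $q$ be $(h^{C_0},N)$-good and let $\omega$ be measurable with $|\omega\cap q|\geq e^{-h}|q|$. Set $h'=h+\log(4\cdot10^d)$ and $N'=\max(1,N/2)$. There is an $(h'^{C_0},N')$-good cube $\tilde q$ such that}
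\begin{equation}\label{step2}
|\omega\cap\tilde q|\geq e^{-h'}|\tilde q|,\qquad\cM(\tilde q)\geq e^{-h^CN}\cM(q).
\end{equation}

We may assume $\ell(q)=1$. Let $E=(\omega\cap q)\setminus Z$, so that $|E|\geq\frac12e^{-h}$. Let $n\geq1$ be an integer to be chosen. For $x\in E$ we have $Q(x,1)\subset2q$, and (H2) gives
\[
\sum_{i=1}^n\log\frac{\cM(Q(x,K_0^{1-i}))}{\cM(Q(x,K_0^{-i}))}\leq N+nh^{2C_0}N\log K_0.
\]
Therefore $Q(x,K_0^{-i})$ is $(K_0,h^CN)$-good for at least $n/2$ indices $i\in\{1,\dots,n\}$. For these indices, Step 1 shows that $Q(x,3K_0^{-i})$ contains a $(5h'^{C_0},N')$-good cube of side at least $\eps K_0^{-i}$, where $\eps=h^{-C}$ does not depend on $n$.

Let $\mathcal G$ be the family of all $(5h'^{C_0},N')$-good cubes contained in $2q$ with side at least $\eps K_0^{-n}$. Let $F$ be the set of points of $E$ that are interior to no cube of $\mathcal G$. We show that $F$ is small.

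Call a $K_0$-adic subcube $R$ of $q$ \emph{porous} if it meets $F$ and $4R$ contains an open cube of side $\eps\ell(R)$ disjoint from $F$. We have just seen that each point of $F$ lies in porous cubes of at least $n/2$ different generations $i\geq1$. For each porous $R$, choose such an open cube and let $R'$ be its concentric half. On $R'$, the distance to $F$ in the sup norm is between $\eps\ell(R)/4$ and $4\ell(R)$. So a point belongs to at most $C\log(2/\eps)$ of the cubes $R'$. It follows that, for every $K_0$-adic cube $R_0\subset q$,
\[
\sum_{R\subset R_0\text{ porous}}|R|\leq C\eps^{-d}\log(2/\eps)\,|4R_0|\leq D|R_0|,
\]
with an integer $D\leq h^C$ independent of $n$. By Chebyshev's inequality, at most half of $R_0$ is covered by $2D$ or more porous cubes strictly contained in $R_0$. Apply this to $q$, then to the cubes at which the count $2D$ is first reached, and so on. We find that the points lying in $2Dl$ porous cubes strictly contained in $q$ form a set of measure at most $2^{-l}$. Take $l=\lceil2h+2\rceil$ and $n=4Dl\leq h^C$. Then $|F|\leq\frac14e^{-h}$, so $|E\setminus F|\geq\frac14e^{-h}$.

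By the Vitali covering lemma, there are disjoint cubes $q_i\in\mathcal G$ such that the cubes $5q_i$ cover $E\setminus F$. Since $\sum|5q_i|\leq10^d$, one of them, $\tilde q=5q_i$, satisfies $|E\cap\tilde q|\geq e^{-h'}|\tilde q|$. This cube is $(h'^{C_0},N')$-good. It contains a cube of side $\eps K_0^{-n}$ that meets $E$, so (H2) gives the second inequality in \eqref{step2}.

\emph{Step 3.} Let $q$ be $(h^{C_0},N)$-good and let $\omega\subset q$ satisfy $|\omega|\geq e^{-h}|q|$. Iterate Step 2 until the index equals $1$. The last cube is $(K_0,1)$-good and meets $\omega$. By (H3), there is $x\in\omega$ with
\[
f(x)\geq C_0^{-1}\exp\Big(-N\sum_{i\geq0}2^{-i}\big(h+i\log(4\cdot10^d)\big)^C\Big)\cM(q)\geq e^{-h^{C_1}N}\cM(q).
\]
The set in \eqref{sublevel} contains no such point, so its measure is less than $e^{-h}|q|$.
\end{proof}

\section{Proofs of Theorem \ref{thm_local} and of the spectral inequalities}\label{sec_proof}

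In Subsections \ref{sub_carl} and \ref{sub_vec} we study vector valued eigenfunctions whose eigenvalue is a matrix. In Subsection \ref{sub_an} we show that the iterates $P^ju$ of an analytic vector form such an eigenfunction, and we deduce a sublevel estimate for $u$ itself. The theorems are proved in Subsections \ref{sub_local} and \ref{sub_SI}.

Below, $\cH$ is a finite dimensional Hilbert space with norm $|\cdot|$. Up to the end of Subsection~\ref{sub_an}, constants depend only on $d$, $m$ and $\Lambda$, and \emph{not on the dimension of $\cH$}.

\begin{definition}\label{def_sol}
Let $\tau>0$. An operator $A$ on $\cH$ is \emph{$\tau$-admissible} if
\[
\|A\|\leq\tau^2,\qquad A^*A-AA^*\geq-\tau^3.
\]
Given $L$ satisfying \eqref{hypL}, a function $w\in X(U;\cH)$ is a \emph{$\tau$-solution} if, for some $\tau$-admissible operator $A$ independent of $x$,
\begin{equation}\label{tausol}
|L^mw-A^mw|\leq\Lambda\sum_{|\alpha|\leq\kappa}\tau^{\frac{3m}2-|\alpha|}|\partial^\alpha w|\quad\text{a.e.}
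\end{equation}
\end{definition}

Three remarks will be used repeatedly. First, these conditions and \eqref{hypa} become weaker as $\tau$ increases.

Second, let $x=x_0+\ell y$ with $0<\ell\leq1$, and replace $L,P,A$ by $\ell^2L,\ell^{2m}P,\ell^2A$. Then \eqref{hypL} is preserved, with $|\nabla g|+|b|\leq C\ell$, and $\tau$ is replaced by $\ell\tau$. The right-hand sides of \eqref{hypa} and \eqref{tausol} even gain a factor $\ell^{m/2}$.

Third, when $\tau\geq1$, a $\tau$-solution solves an equation $L^mw+\sum\tilde a_\alpha\partial^\alpha w=0$ with matrix coefficients $\|\tilde a_\alpha\|\leq2\Lambda\tau^{2m-|\alpha|}$. So Lemma~\ref{lem_ell} applies to it.

\subsection{A Carleman estimate with a matrix spectral parameter}\label{sub_carl}
For $A=0$, the next estimate is of a classical type \cite{Hor}. An arbitrary matrix could be absorbed as an error only for $\sigma\geq C\|A\|^{2/3}$. Admissibility lowers this threshold to $C\tau$.

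\begin{lemma}\label{lem_carl}
There exist $\eta_0,C>0$ with the following property. Assume that $g(0)=I$ and that $|\nabla g|+|b|\leq\eta_0$ on $B(0,1)$. Let $A$ be $\tau$-admissible with $\tau\geq1$, and let $\sigma\geq C\tau$ and $0\leq\beta\leq\frac{3m}2$. Set $r=|x|$ and $\Phi=(r^{-2}e^r)^\sigma$. Then every $\cH$-valued $v\in H^2$ with compact support in $\{0<r<1\}$ satisfies
\[
\sigma^{3/2}\|r^{-\beta-3/2}\Phi v\|_{L^2}\leq C\|r^{-\beta}\Phi(L-A)v\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. Write $x=e^t\vartheta$ with $t<0$ and $\vartheta\in\mathbb S^{d-1}$. In this proof $\nabla$, $\dv$ and integrals refer to the product metric of the cylinder. We have
\[
-r^2L=\dv(G\nabla)+(d-2)Y+O(e^t)\nabla,\qquad Y=G\nabla t,
\]
where $G$ is real and symmetric and $|G-I|+|\nabla G|\leq C\eta_0e^t$. Define
\[
\phi=\sigma(2t-e^t)+(\beta+1)t,\qquad p=\phi',\qquad z=r^{\frac{d-2}2}e^{-\phi}v.
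\]
Then $\sigma\leq p\leq3\sigma$ and $p'=p''=-\sigma e^t$. Write $A=A_1+iA_2$ with $A_1,A_2$ self-adjoint, and let $F=(p^2-\frac{(d-2)^2}4)\,G\nabla t\cdot\nabla t$. A direct computation gives
\begin{equation}\label{conj}
-r^{\frac{d+2}2}e^{-\phi}(L-A)v=Sz+Tz+O\big(e^t(|\nabla z|+\sigma|z|)\big),
\end{equation}
with
\[
Sz=\dv(G\nabla z)+Fz+e^{2t}A_1z,\qquad Tz=T_0z+ie^{2t}A_2z,\qquad T_0z=2pYz+p'z.
\]
Set $I_0=\sigma^3\int e^t|z|^2$ and $I_1=\sigma\int e^t|\nabla z|^2$. The lemma states that $I_0$ is at most a constant times the squared norm of the left-hand side of \eqref{conj}.

We compute $2\re(Sz,Tz)$ by integrations by parts in which $G$ is differentiated at most once. The Rellich identity for the vector field $2pY$ gives
\[
2\re(\dv(G\nabla z),T_0z)=-4\int p'|\partial_tz|^2+O\big(\eta_0I_1+\sigma^{-1}\sqrt{I_0I_1}\big).
\]
Here the terms $\pm2\int p'|\nabla z|^2$ produced by the two parts of $T_0$ have cancelled. Next,
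\[
2\re(Fz,T_0z)=\int\big(2p'F-\dv(2pFY)\big)|z|^2=-4\int p^2p'|z|^2+O(\eta_0I_0).
\]
Since $2\re\langle A_1z,Yz\rangle=Y\langle A_1z,z\rangle$, we have
\[
|2\re(e^{2t}A_1z,T_0z)|\leq C(\tau/\sigma)^2I_0.
\]
Since $\sum G^{jl}\langle\partial_jz,A_2\partial_lz\rangle$ and $F\langle z,A_2z\rangle$ are real,
\[
|2\re(\dv(G\nabla z)+Fz,ie^{2t}A_2z)|\leq C(\tau/\sigma)^2\sqrt{I_0I_1}.
\]
Finally, admissibility gives pointwise
\[
2\re\langle A_1z,iA_2z\rangle=\tfrac12\big(|Az|^2-|A^*z|^2\big)\geq-\tfrac12\tau^3|z|^2.
\]
Adding these contributions,
\[
\|Sz+Tz\|^2\geq\|Sz\|^2+4I_0-C(\eta_0+\tau/\sigma)(I_0+I_1).
\]
On the other hand, expanding $(Sz,\sigma e^tz)$ shows that $I_1\leq CI_0+C\|Sz\|^2$. Hence $I_0+I_1\leq C\|Sz+Tz\|^2$ when $\eta_0$ and $\tau/\sigma$ are small. The remainder in \eqref{conj} has squared norm at most $C\sigma^{-1}(I_0+I_1)$, and is absorbed.
\end{proof}

\begin{lemma}\label{lem_order}
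Let $q$ be a unit cube and $N\geq1$. Let $w$ be an $N$-solution near $4q$ such that $\|w\|_{L^2(4q)}\leq e^N\|w\|_{L^2(2q)}$. Then every cube $q'\subset2q$ of side $s\leq\frac12$ satisfies
\[
\|w\|_{L^2(q')}\geq s^{CN}\|w\|_{L^2(4q)}.
\]
\end{lemma}

\begin{proof}
For $x_0\in2q$, consider the ellipsoids $E(x_0,s)=x_0+\ell_0\,g(x_0)^{1/2}B(0,s)$, where $\ell_0$ is a small constant. We claim that, for $0<s\leq\frac14$ and $\sigma\geq CN$,
\begin{equation}\label{three}
\|w\|_{L^2(E(x_0,1/2))}\leq s^{-C\sigma}\|w\|_{L^2(E(x_0,s))}+e^{-c\sigma}\|w\|_{L^2(E(x_0,1))}.
\end{equation}
Make the affine change of variables that turns $E(x_0,s)$ into $B(0,s)$. Given $\eta>0$, we can choose $\ell_0$ so that Lemma~\ref{lem_carl} applies and \eqref{tausol} holds with $\tau=N$ and with $\eta$ in place of $\Lambda$.

Let $\zeta=e^{2\pi i/m}$, $w_0=w$ and $w_{j+1}=(L-\zeta^jA)w_j$ for $0\leq j<m$. Then $w_m=(L^m-A^m)w$, and each $\zeta^jA$ is $N$-admissible. Let $0\leq\chi\leq1$ be a radial cutoff, equal to $1$ for $\frac s2\leq r\leq\frac23$ and supported in $\frac s3\leq r\leq\frac34$. Set $\Theta=\sigma/r$ and
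\[
\mathcal Y=\|\Theta^{\frac{3m}2}\Phi w\|_{L^2(\frac s2\leq r\leq\frac23)},\qquad
\mathcal R=s^{-C\sigma}\|w\|_{L^2(B(0,s))}+\sigma^C\Phi(\tfrac23)\|w\|_{L^2(B(0,1))}.
\]
Apply Lemma~\ref{lem_carl} to $\chi w_j$ with $\beta=\frac32(m-j-1)$. The weight $\Phi$ is decreasing, and Lemma~\ref{lem_ell}(a) bounds $[L,\chi]w_j$ in terms of $w$. We obtain
\[
\|\Theta^{\frac32(m-j)}\Phi\chi w_j\|\leq C\|\Theta^{\frac32(m-j-1)}\Phi\chi w_{j+1}\|+\mathcal R,
\]
and therefore $\mathcal Y\leq C\|\Phi\chi w_m\|+C\mathcal R$.

Since $N\leq\Theta$ and $\kappa\leq\frac{3m}2$, we have $|w_m|\leq\eta\sum\Theta^{\frac{3m}2-|\alpha|}|\partial^\alpha w|$. On each ball $B(x,2|x|/\sigma)$, the functions $\Theta$ and $\Phi$ vary by a bounded factor. Applying Lemma~\ref{lem_ell}(a) on these balls with $\mu=\sigma/|x|$, and summing over a covering with bounded overlap, gives
\[
\|\Phi\chi w_m\|\leq C\eta\|\Theta^{\frac{3m}2}\Phi w\|_{L^2(\frac s4\leq r\leq1)}\leq C\eta\,\mathcal Y+C\mathcal R.
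\]
For $\eta$ small, $\mathcal Y\leq C\mathcal R$. Dividing by $\Phi(\frac12)$ yields \eqref{three}.

Now normalize $\|w\|_{L^2(4q)}=1$. If $\|w\|_{L^2(E(x_0,1/2))}\geq e^{-N'}$ with $N'\geq N$, then \eqref{three} with $\sigma=CN'$ gives
\begin{equation}\label{lowerE}
\|w\|_{L^2(E(x_0,s))}\geq s^{CN'},\qquad0<s\leq\tfrac14.
\end{equation}
The assumption holds at some $x_0\in2q$ with $N'=CN$. For a fixed small $s$, we have $E(x_0,s)\subset E(x_1,\frac12)$ whenever $|x_0-x_1|\leq c$. After a bounded number of such steps, the assumption holds at every point of $2q$, with a larger constant $C$. We conclude by applying \eqref{lowerE} at the centre of $q'$.
\end{proof}

\subsection{Sublevel sets of vector valued solutions}\label{sub_vec}

\begin{proposition}\label{prop_vec}
There exists $C_2$ with the following property. Let $\tau>0$ and let $w$ be a $\tau$-solution near a cube $Q_0$ of side at most $1$. Then the conclusion of Proposition~\ref{prop_geom} holds with $C_1=C_2$ for
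\[
f=|w|,\qquad\cM(q)=e^{\tau\ell(q)}\sup_q|w|.
\]
\end{proposition}

\begin{proof}
If $q$ is $(K,N)$-good, then $(K-1)\tau\ell(q)\leq N$ and $\sup_{Kq}|w|\leq e^N\sup_q|w|$. This gives (H1).

For (H2), rescale $q$ to a unit cube. Then $w$ is an $N$-solution near $4q$, and $\sup_q|w|\leq CN^{d/2}\|w\|_{L^2(2q)}$ by Lemma~\ref{lem_ell}(b). Lemma~\ref{lem_order}, with $CN$ in place of $N$, gives (H2) with $Z=\emptyset$.

For (H3), rescale $K_0q$ to a unit cube. Then $w$ is a $2$-solution, and Lemma~\ref{lem_ell}(b) gives $|\nabla w|\leq C\sup_q|w|$ on $q$, with $C$ independent of $K_0$. The side of $q$ is now $1/K_0$. Hence $\inf_q|w|\geq\frac12\sup_q|w|$ if $K_0$ is large.
\end{proof}

\subsection{Sublevel sets of analytic vectors}\label{sub_an}
Proposition~\ref{prop_vec} will show that, at most points, \emph{some} iterate $P^ju$ is not too small. This says nothing about the value of $u$ at those points. It does provide hypothesis (H2) for a second application of Proposition~\ref{prop_geom}.

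\begin{proposition}\label{prop_an}
There exists $C_3$ with the following property. Let $Q_0\subset U$ be a cube of side at most $1$, let $\tau>0$ and $P\in\cP_\tau(U)$. Assume that $u_j=P^ju\in X(U)$ for all $j\geq0$, and set
\begin{equation}\label{gauge}
f=|u|,\qquad\cM(q)=e^{\tau\ell(q)}\sup_{j\geq0}\frac{\ell(q)^{2mj}}{(2mj)!}\sup_q|u_j|.
\end{equation}
If $\cM(Q_0)<\infty$, the conclusion of Proposition~\ref{prop_geom} holds with $C_1=C_3$.
\end{proposition}

\begin{proof}
The $u_j$ are continuous by Lemma~\ref{lem_ell}(b), and $\cM$ is invariant under rescaling. Let $q$ be $(K,N)$-good with $K\geq4$, and write $\ell=\ell(q)$. Normalize $u$ so that the supremum over $j$ in \eqref{gauge} equals $1$. Then
\begin{equation}\label{good1}
(K-1)\tau\ell\leq N,\qquad1\leq\cM(q)\leq e^N,\qquad\sup_{Kq}|u_j|\leq e^N\frac{(2mj)!}{(K\ell)^{2mj}}.
\end{equation}
In particular the supremum is attained. So there are $j_*\geq0$ and $x_*\in q$ with
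\begin{equation}\label{good2}
|u_{j_*}(x_*)|=(2mj_*)!\,\ell^{-2mj_*},\qquad2mj_*\leq N/\log K<N.
\end{equation}

\emph{Proof of \textup{(H3)}.} Here $N=1$, so $j_*=0$ and $\sup_q|u|=1$. Rescale $K_0q$ to a unit cube. Then $\tau\leq2$ and $|u_j|\leq e\,(2mj)!$ on this cube. By Lemma~\ref{lem_ell}(b), $|\nabla u|\leq C$ on $q$, with $C$ independent of $K_0$. Hence $|u|\geq\frac12$ on $q$ for large $K_0$. This fixes $K_0$.

\emph{Proof of \textup{(H1)}.} Rescale $q$ to a unit cube, so that $\tau\leq N$, and let $\eps=\sup_{2q}|u|$. We must show that $\eps\geq e^{-CN}$. Let $J\geq N+d+1$ be an integer and $\mu=DJ$, where $D\geq4m$ is a large constant. For $\frac12\leq t\leq1$, consider the truncated Neumann series
\[
R(t)=\sum_{j<J}(-t)^j\mu^{-2mj}u_j,\qquad(1+t\mu^{-2m}P)R(t)=u-(-t)^J\mu^{-2mJ}u_J.
\]
By \eqref{good1}, $\mu^{-2mj}|u_j|\leq e^N(2m/D)^{2mj}$ on $2q$ for $j\leq J$. In particular $|R(t)|\leq2e^N$ there. Lemma~\ref{lem_ell}(c), with the parameter $\mu t^{-1/2m}\geq DN$, gives
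\[
\|R(t)\|_{L^2(\frac32q)}\leq C\big(\eps+e^N(2m/D)^{2mJ}+e^{N-cDJ}\big).
\]
By Bernstein's inequality and Cauchy's formula, the coefficients of a polynomial of degree less than $J$ are at most $C_*^J$ times its supremum on $[\frac12,1]$, with $C_*$ absolute. By duality this also holds for polynomials with values in a Hilbert space. We can therefore fix $D$ so large that
\[
\|u_j\|_{L^2(\frac32q)}\leq C\mu^{2mj}\big(C_*^J\eps+e^{N-3J}\big),\qquad j<J.
\]
Lemma~\ref{lem_ell}(b), applied to $u_{j_*}$, and \eqref{good2} then give
\[
(2mj_*)!\leq CN^{d/2}\mu^{2m(j_*+d)}\big(C_*^J\eps+e^{N-3J}\big).
\]
We have $\mu^{2mj_*}/(2mj_*)!\leq D^Ne^J$ and $N^{d/2}\mu^{2md}\leq Ce^J$. Thus
\[
1\leq CD^N\big(e^{2J}C_*^J\eps+e^{N-J}\big).
\]
Taking $J=\lceil C'N\rceil$ with $C'$ large gives $\eps\geq e^{-CN}$.

\emph{Proof of \textup{(H2)}.} Let $K=h^{C_0}$, $K_1=(h+1)^{C_2}$ and $H=K/K_1$. By taking $C_0$ large, we can make $H/K_1$ larger than any given constant, for all $h\geq2$. Rescale so that $K_1q$ is a unit cube. Then $\tau\leq N$, and \eqref{good1} and \eqref{good2} give
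\begin{equation}\label{good3}
\sup_{K_1q}|u_j|\leq e^N(2mj)!\,H^{-2mj},\qquad|u_{j_*}(x_*)|\geq(2mj_*)!.
\end{equation}
Let $J=\lfloor HN/(6m)\rfloor$, so that $J>j_*$. For $n\geq0$, set
\[
\xi_n=\big(N^3\min(n+1,N)\big)^{1/2},\qquad c_0=1,\qquad c_{n+1}=c_n/\xi_n.
\]
Since $N^n/n!\leq e^N$ for all $n$, we have
\begin{equation}\label{cn}
N^{-2n}\leq c_n\leq e^NN^{-2n}.
\end{equation}
On $\cc^{mJ}$, define the weighted shift $A$ by $(Az)_n=\xi_nz_{n+1}$ for $0\leq n<mJ-1$ and $(Az)_{mJ-1}=0$. Then $\|A\|\leq N^2$. The matrix $A^*A-AA^*$ is diagonal, with entries at least $\xi_{n-1}^2-\xi_n^2\geq-N^3$, where $\xi_{-1}=0$. So $A$ is $N$-admissible. This would fail for the constant weights $N^2$, because of the entry $n=0$.

Let $w$ have components $w_{mj}=c_{mj}u_j$ for $0\leq j<J$, and all other components zero. The vectors $Pw$ and $A^mw$ differ only in the component $m(J-1)$. By \eqref{good3} and \eqref{cn}, on $K_1q$,
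\[
|w_{mj}|\leq e^{2N}3^{-2mj},\qquad|Pw-A^mw|=c_{m(J-1)}|u_J|\leq\eps:=N^{2m}e^{2N}3^{-2mJ}.
\]
Add a constant component, by setting $W=(w,\eps)\in\cc^{mJ}\oplus\cc$. Since $\eps\leq|W|$ and $L$ annihilates constants, $W$ is a $2N$-solution for the operator $A\oplus0$. This remains true near $K_1q$, because the bounds on $u_j$ hold on $Kq$. Moreover,
\[
\sup_{K_1q}|W|\leq e^{CN},\qquad|W(x_*)|\geq N^{-2mj_*}(2mj_*)!\geq e^{-N}.
\]
So $q$ is $(K_1,CN)$-good for the function associated with $W$ in Proposition~\ref{prop_vec}. That proposition, with $h+1$ in place of $h$, gives a set $Z$ with $|Z|\leq e^{-h-1}|q|$ such that $|W|\geq e^{-CK_1N}$ on $q\setminus Z$. These constants $C$ do not depend on $C_0$.

If $H/K_1$ is large, then $\eps\leq\frac12e^{-CK_1N}$. For every $x\in q\setminus Z$ there is thus $j<J$ such that
\[
|u_j(x)|\geq\tfrac12J^{-1/2}e^{-CK_1N}c_{mj}^{-1}\geq N^{2mj}e^{-HN}.
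\]
Let $q'$ be a cube containing $x$, of side $r\ell(q)=r/K_1$ with $r\leq\frac12$. Since $2mj\leq HN$,
\[
\cM(q')\geq\Big(\frac r{K_1}\Big)^{2mj}\frac{N^{2mj}e^{-HN}}{(HN)^{2mj}}\geq\Big(\frac r{eK}\Big)^{KN}\geq r^{K^2N}e^N\geq r^{K^2N}\cM(q),
\]
because $K$ is large. This is (H2).
\end{proof}

\subsection{Proof of Theorem \ref{thm_local}}\label{sub_local}
Constants may now depend on $U$, $\cK$ and $\rho$. After enlarging $\cK$, we may assume that it is connected. We may also assume that $M=1$ and $\|u\|_{L^2(\cK)}>0$. Set
\[
N=\tau-\log\|u\|_{L^2(\cK)}\geq\tau.
\]
Fix $\ell_0\leq\rho/2$ such that $Q(x,2\ell_0)\subset U$ for all $x\in\cK$. By \eqref{anvec} and Lemma~\ref{lem_ell}(b), the function \eqref{gauge} satisfies $\cM(Q(x,\ell_0))\leq e^{C\tau}$ for $x\in\cK$. Proposition~\ref{prop_an} therefore has the following consequence. Let $x\in\cK$, $h\geq2$, $s\leq\ell_0h^{-C_3}$ and $N'\geq N$. Then
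\begin{equation}\label{impl}
\sup_{Q(x,s)}|u|\geq e^{-N'}\quad\Longrightarrow\quad\big|\{y\in Q(x,s):\ |u(y)|<e^{-h^CN'}\}\big|<e^{-h}s^d.
\end{equation}

First take $h=2d$, so that $e^{-h}<3^{-d}$, and let $s_0=\frac13\ell_0(2d)^{-C_3}$. For $s\leq s_0$, \eqref{impl} shows that $\sup_{Q(x,3s)}|u|\geq e^{-N'}$ implies $\sup_{Q(x,s)}|u|\geq e^{-CN'}$. There is a point of $\cK$ where $|u|\geq e^{-CN}$. Following a chain of cubes of bounded length, we get $\sup_{Q(x,s_0)}|u|\geq e^{-CN}$ for all $x\in\cK$. Dividing the side by $3$ repeatedly then gives
\begin{equation}\label{smallcubes}
\sup_{Q(x,s)}|u|\geq\exp(-s^{-C}N),\qquad x\in\cK,\quad0<s\leq s_0.
\end{equation}

Next take $h=|\log\gamma|+C'$ and $s=\min(s_0,\ell_0h^{-C_3})$. The set $\cK$ is covered by $Cs^{-d}$ cubes $Q(x,s)$ with $x\in\cK$. If $C'$ is large, one of them satisfies $|\omega\cap Q(x,s)|\geq2e^{-h}s^d$. By \eqref{impl} and \eqref{smallcubes}, $|u|\geq\exp(-h^CN)$ on a subset of $\omega$ of measure at least $e^{-h}s^d$. Since $|\log\gamma|\geq2$, we obtain
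\[
\|u\|_{L^2(\omega)}\geq\exp(-|\log\gamma|^CN).
\]
With $\theta=|\log\gamma|^{-C}$, this reads $\|u\|_{L^2(\omega)}^\theta\geq e^{-\tau}\|u\|_{L^2(\cK)}$. \qed

\subsection{Proofs of the spectral inequalities}\label{sub_SI}
If $P$ is self-adjoint and bounded from below, $\lambda\geq1$ and $f\in\cE_\lambda$, then
\begin{equation}\label{bern}
\|P^jf\|\leq(C\lambda)^j\|f\|\leq e^{(C\lambda)^{1/2m}}(2mj)!\,\|f\|,\qquad j\geq0.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm_thick}}
Let $P$ have bounded coefficients on $\rr^d$, without assuming it symmetric, and let $\omega$ be thick. We first show that there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{global}
\Big(\forall j\geq0,\ \ \|P^ju\|_{L^2(\rr^d)}\leq M(2mj)!\Big)\quad\Longrightarrow\quad\|u\|_{L^2(\rr^d)}\leq C\|u\|_{L^2(\omega)}^\theta M^{1-\theta}.
\end{equation}
Tile $\rr^d$ by translates $Q_n$ of a large cube, so that $\inf_n|\omega\cap Q_n|>0$. Set
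\[
M_n^2=\sum_{j\geq0}\frac{\|P^ju\|_{L^2(2Q_n)}^2}{2^{4mj}((2mj)!)^2},\qquad\text{so that}\qquad\sum_nM_n^2\leq CM^2.
\]
Theorem~\ref{thm_local} with $\rho=\frac12$ gives $\|u\|_{L^2(Q_n)}\leq e\|u\|_{L^2(\omega\cap Q_n)}^\theta M_n^{1-\theta}$, with $\theta$ independent of $n$. Squaring, summing and using H\"older's inequality proves \eqref{global}.

The spectral inequality follows from \eqref{bern} and \eqref{global}. Conversely, it implies null-controllability by Theorem~\ref{thm_LR}, applied after adding a constant to $P$. The set $\omega$ is then thick by Theorem~\ref{thm_control}, whose proof only uses \eqref{global} and the Appendix. \qed

\subsubsection{Proof of Theorem \ref{thm_manifold}}
Let \eqref{SI} hold for a relatively compact set $\omega_0$. After replacing $\omega$ by a subset of positive measure, we may assume that it lies in a small coordinate ball. Cover $\overline{\omega_0}$ by finitely many coordinate balls, and join each of them to that ball by a finite chain of overlapping coordinate balls. Applying Theorem~\ref{thm_local} along these chains, with \eqref{bern}, gives $\theta\in(0,1)$ such that
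\[
\|f\|_{L^2(\omega_0)}\leq Ce^{C\lambda^{1/2m}}\|f\|_{L^2(\omega)}^\theta\|f\|_{L^2(\Omega)}^{1-\theta},\qquad f\in\cE_\lambda.
\]
Inserting this in \eqref{SI} for $\omega_0$ gives \eqref{SI} for $\omega$. For (i), take $\omega_0=\Omega$. For (ii), take an open ball in the interior and use the theorem of Le Rousseau and Robbiano recalled in the introduction. \qed

\subsubsection{Proof of Theorem \ref{thm_shubin}}
Let $f\in\cE_\lambda$ with $\|f\|_{L^2(\rr^d)}=1$. Suppose that $|\omega\cap B(x,\varrho)|\geq\gamma\varrho^d$ with $\gamma\leq e^{-2}$, and let $V_0\geq0$ be a constant. We have $\|(P-V_0)^jf\|\leq(\lambda+V_0)^j$. Rescale $B(x,\varrho)$ to the unit ball and apply Theorem~\ref{thm_local} to $(-\Delta)^m+\varrho^{2m}(V-V_0)$ on $B(0,2)$. This gives
\begin{equation}\label{ball}
\|f\|_{L^2(B(x,\varrho))}\leq\exp\Big(1+\varrho^{\frac43}\|V-V_0\|_{L^\infty(B(x,2\varrho))}^{\frac2{3m}}+\varrho(\lambda+V_0)^{\frac1{2m}}\Big)\|f\|_{L^2(\omega)}^\theta,
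\end{equation}
with $\theta=|\log\gamma|^{-C}$ and $C=C(d,m)$. Since $\int V|f|^2\leq\lambda$, we also have $\|f\|_{L^2(B(0,R))}\geq\frac12$ with $R=C\lambda^{1/2k}$.

For (ii), apply \eqref{ball} with $x=0$, $\varrho=R$ and $V_0=0$. If the constant in $R$ is large enough, we can take $\gamma=cR^{-d}$. The argument of the exponential is at most $C\lambda^{\frac23(\frac1k+\frac1m)}$, and $\theta^{-1}\leq C(\log\lambda)^C$.

For (i) and (iii), let $R_0$ be as in Definition~\ref{def_thick}. Choose $x\in B(0,R)$ with $\|f\|_{L^2(B(x,R_0))}\geq cR^{-d/2}$. Apply \eqref{ball} with $\varrho=R_0\langle x\rangle^\delta\leq C\lambda^{\delta/2k}$, so that $\gamma$ does not depend on $\lambda$. We have $V\leq C\lambda$ on $B(x,2\varrho)$, and the choice $V_0=0$ gives (i). In case (iii), $\delta=0$ and we take $V_0=V(x)$. Then $|V-V_0|\leq C\lambda^{3/4}$ on $B(x,2R_0)$, and the argument of the exponential is at most $C\lambda^{1/2m}$. \qed

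\section{Proofs of the null-controllability results}\label{sec_control}

Theorem~\ref{thm_frac} follows from Theorem~\ref{thm_LR} and the spectral inequalities. In case (iii), the logarithm is absorbed in a small power of $\lambda$. We now prove Theorem~\ref{thm_control}, using the duality recalled in Appendix~\ref{app_control}.

\subsection{Thickness is sufficient}
Let $a=\frac1{2m-1}$ and $u(t)=e^{-tP}f$. The semigroup is holomorphic and $(2mj)!\geq j!\,((2m-1)j)!$. Hence, for $0<t\leq1$,
\[
\|P^ju(t)\|\leq C^{j+1}j!\,t^{-j}\|f\|\leq e^{Ct^{-a}}(2mj)!\,\|f\|.
\]
By \eqref{global},
\begin{equation}\label{interp}
\|u(t)\|\leq e^{Ct^{-a}}\|u(t)\|_{L^2(\omega)}^\theta\|f\|^{1-\theta}.
\end{equation}
We conclude by the usual iteration in time, see \cite{Miller,AEWZ}. Let $T\leq1$ and $\mathcal O=\|u\|_{L^2((0,T)\times\omega)}$. Choose $r<1$ with $r^a>1-\theta$, and set $t_n=Tr^n$ and $\delta_n=t_n-t_{n+1}$. There is $t\in[t_n-\delta_n/2,t_n]$ with $\|u(t)\|_{L^2(\omega)}\leq(2/\delta_n)^{1/2}\mathcal O$. We have $\|u(t_n)\|\leq C\|u(t)\|$, so \eqref{interp} between the times $t_{n+1}$ and $t$ gives
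\[
\|u(t_n)\|\leq e^{C\delta_n^{-a}}\mathcal O^\theta\|u(t_{n+1})\|^{1-\theta}.
\]
The sequence $\|u(t_n)\|$ is bounded and $\sum_n(1-\theta)^n\delta_n^{-a}\leq CT^{-a}$. Iterating, we find $\|u(T)\|\leq e^{CT^{-a}}\mathcal O$. This proves \eqref{obs}, and hence that (i) implies (iii).

\subsection{Thickness is necessary}
Assume that (ii) holds and that $\omega$ is not thick. There are points $y_n$ with $|\omega\cap B(y_n,n)|\leq1/n$. Let $f_n=\varphi(\cdot-y_n)$, where $\varphi\in C_c^\infty(\rr^d)$ has norm $1$. Call a bounded sequence $(v_n)$ of $L^2(\rr^d)$ \emph{localized} if
\[
\lim_{R\to\infty}\ \sup_n\|v_n\|_{L^2(|x-y_n|>R)}=0.
\]
Fix $t>0$. By Lemma~\ref{lem_ell}(c), the operator $(1+tP/j)^{-1}$ preserves localized sequences when $j$ is large. Since the semigroup is holomorphic, $(1+tP/j)^{-j}$ converges to $e^{-tP}$ in operator norm. So $(e^{-tP}f_n)$ is localized. It is also bounded in $L^\infty$, by Lemma~\ref{lem_ell}(b). Thus $\|e^{-tP}f_n\|_{L^2(\omega)}\to0$.

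By dominated convergence and observability, $\|e^{-TP}f_n\|\to0$. The functions $t\mapsto(e^{-tP}f_n,f_n)$ are holomorphic and locally uniformly bounded in a sector, and they tend to $0$ on $[T,\infty)$. By Vitali's theorem, they tend to $0$ for every $t>0$.

On the other hand, $(f_n)$ is bounded in $D(L)$. It can therefore be approximated, uniformly in $n$, by sequences bounded in $D(L^m)=D(P)$. Hence $\sup_n\|e^{-tP}f_n-f_n\|\to0$ as $t\to0$. This is a contradiction. \qed

\section{Appendix}

\subsection{Interior elliptic estimates}
The following estimates are standard for smooth coefficients. We prove them because $L^m$ cannot be expanded as an operator with bounded coefficients when $g$ is only Lipschitz. Write $D_{2i}=L^i$ and $D_{2i+1}=\nabla L^i$.

\begin{lemma}\label{lem_ell}
Let $L$ satisfy \eqref{hypL} and let $\tau\geq1$. Let $P$ be given by \eqref{P} and act on $\cH$-valued functions, with matrix coefficients $\|a_\alpha\|\leq2\Lambda\tau^{2m-|\alpha|}$. Let $u\in X(U;\cH)$ and $\mu\geq\tau$. In \textup{(a)} and \textup{(b)}, $B=B(x,1/\mu)$ and $2B\subset U$. The constants depend only on $d$, $m$ and $\Lambda$.
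\begin{itemize}
\item[(a)] We have
\[
\sum_{n\leq2m}\mu^{-n}\|D_nu\|_{L^2(B)}+\sum_{|\alpha|\leq\kappa}\mu^{-|\alpha|}\|\partial^\alpha u\|_{L^2(B)}\leq C\|u\|_{L^2(2B)}+C\mu^{-2m}\|Pu\|_{L^2(2B)}.
\]
\item[(b)] If $P^ju\in X(U;\cH)$ for $j<d$, then $u$ is of class $C^1$ and
\[
\sup_B\big(|u|+\mu^{-1}|\nabla u|\big)\leq C\mu^{d/2}\sum_{j\leq d}\mu^{-2mj}\|P^ju\|_{L^2(2B)}.
\]
\item[(c)] If $\mu\geq C\tau$, and if the $\delta$-neighbourhood $S_\delta$ of a measurable set $S$ lies in $U$, then
\[
\|u\|_{L^2(S)}\leq C\|(1+\mu^{-2m}P)u\|_{L^2(S_\delta)}+Ce^{-c\mu\delta}\|u\|_{L^2(S_\delta)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use interior regularity for the second order operator $L$ \cite[Chapter 9]{GT}. If $1<p<\infty$, $0\leq l\leq\nu-1$ and $Lv\in W^{l,p}_{\rm loc}$, then $v\in W^{l+2,p}_{\rm loc}$, with the corresponding estimate. These linear $L^p$ estimates extend to $\cH$-valued functions with constants independent of $\cH$, as one sees by applying them to $\langle v,e\rangle$ and averaging over a Gaussian vector $e$. In (a) and (b) we rescale to $\mu=1$ and $x=0$, so that $\|a_\alpha\|\leq2\Lambda$.

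(a) Let $\psi=(\frac32-|x|)_+$ and $e_n=\|\psi^nD_nu\|_{L^2}$. One integration by parts gives
\[
e_n^2\leq Ce_{n-1}(e_n+e_{n+1}),\qquad0<n<2m.
\]
By induction, $e_n\leq\eps e_{2m}+C_\eps e_0$ for all $n<2m$ and $\eps>0$. Second order regularity, applied on the balls $B(y,\psi(y)/4)$, gives $\|\psi^{|\alpha|}\partial^\alpha u\|\leq C\sum_{n\leq\kappa}e_n$ for $|\alpha|\leq\kappa$. Since $\kappa<2m$, we get
\[
e_{2m}\leq C\|Pu\|_{L^2(2B)}+\tfrac12e_{2m}+Ce_0,
\]
and (a) follows.

(b) Say that $v$ is $p$-regular if $L^iv\in W^{2,p}_{\rm loc}$ for all $i<m$. Suppose that $v$ and $Pv$ are $p$-regular, and that $\frac1{p'}=\frac1p-\frac1{2d}>0$. By the Sobolev embedding, $L^iv\in W^{1,p'}_{\rm loc}$ for $i<m$ and $Pv\in L^{p'}_{\rm loc}$. Since $\kappa\leq2m-1$, second order regularity gives $v\in W^{\kappa,p'}_{\rm loc}$. Then $L^mv\in L^{p'}_{\rm loc}$, and $v$ is $p'$-regular. Each of these steps comes with an estimate on a smaller ball. The functions $P^ju$, $j<d$, are $2$-regular, with norms controlled by (a). After $d-1$ steps, $u$ is $2d$-regular, and $W^{2,2d}\subset C^1$.

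(c) Let $T\geq4$ be a constant to be fixed, and let $\mu\geq T\tau$. Rescale a ball of radius $s=T/\mu$ to $B_1=B(0,1)$. Then $\mu$ becomes $T$, and $\|a_\alpha\|\leq2\Lambda$. Set $F=(1+T^{-2m}P)u$ and $\mathcal N=\|u\|_{L^2(2B_1)}+\|F\|_{L^2(2B_1)}$. By (a), on $\frac32B_1$ we have $\|D_nu\|\leq CT^n\mathcal N$ and $\|\partial^\alpha u\|\leq CT^{|\alpha|}\mathcal N$.

Let $0\leq\chi\leq1$ be a cutoff equal to $1$ on $B_1$ and supported in $\frac32B_1$. Integrate $\int\chi\langle L^mu,u\rangle$ by parts $m$ times. This produces a non-negative term, and errors bounded by products $\|D_nu\|\,\|D_{n'}u\|$ with $n+n'=2m-1$. Therefore $\re\int\chi\langle Pu,u\rangle\geq-CT^{2m-1}\mathcal N^2$, and
\[
\|u\|^2_{L^2(B_1)}\leq CT\|F\|^2_{L^2(2B_1)}+CT^{-1}\|u\|^2_{L^2(2B_1)}.
\]
Return to the original variables and integrate over the centres of the balls in $S_s$. If $3s\leq\delta$, we obtain
\[
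\|u\|^2_{L^2(S)}\leq CT\|F\|^2_{L^2(S_{3s})}+CT^{-1}\|u\|^2_{L^2(S_{3s})}.
\]
Fix $T$ with $CT^{-1}\leq\frac12$, and iterate $\lfloor\delta/3s\rfloor$ times.
\end{proof}

\subsection{Null-controllability and observability}\label{app_control}
Let $-P$ generate a strongly continuous semigroup on $L^2$. By duality \cite[Theorem 2.44]{Coron}, $\partial_t+P^*$ is null-controllable from $\omega$ in time $T$ if and only if, for some $C_T>0$,
\[
\forall f\in L^2,\qquad\|e^{-TP}f\|^2_{L^2}\leq C_T\int_0^T\|e^{-tP}f\|^2_{L^2(\omega)}\,dt.
\]
We have used the Lebeau--Robbiano method in the following form.

\begin{theorem}[\cite{LR,Miller}]\label{thm_LR}
Let $P\geq0$ be self-adjoint and satisfy \eqref{SI} with some $a>0$. For every $s>a$, $\partial_t+P^s$ is null-controllable from $\omega$ in every time $T>0$.
\end{theorem}

\end{document}
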